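# KPZ growth at close times: a complete expansion of the two-time covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Occelli proved that, for droplet, flat and Brownian initial data, the variance of the limiting KPZ height increment over a time $\varepsilon$ is $\varepsilon^{2/3}$ times the Baik–Rains variance, up to an error $O(\varepsilon^{1-\eta})$. We prove an expansion to all orders in $\varepsilon^{1/3}$, for general initial data and for the whole law of the increment, and we compute the first two corrections. In every non-stationary case considered by Ferrari and Occelli, the true error is an explicit nonzero multiple of $\varepsilon^{4/3}$, up to $O(\varepsilon^{5/3})$. The proof rests on a formula for the density of the KPZ fixed point with respect to Wiener measure.

## 1. Introduction

### 1.1 Setting

Let $\mathcal L$ be the directed landscape [DOV]. Let $B$ be a two-sided Brownian motion with $\operatorname{Var}B(y)=2|y|$, and let $\mathcal A$ be an independent stationary Airy$_2$ process.

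An initial condition $h_0:\mathbb R\to[-\infty,\infty)$, possibly random and independent of $\mathcal L$, is *admissible* if it is upper semicontinuous and
$$h_0(y)\le N(1+|y|)\ \text{ for all }y,\qquad \sup_{|y|\le N}h_0(y)\ge -N, \tag{1}$$
for a random variable $N\ge1$ with all moments finite. This includes:

- every deterministic upper semicontinuous $h_0\not\equiv-\infty$ with at most linear growth, in particular the *droplet* ($0$ at the origin and $-\infty$ elsewhere);
- $h_0=\sigma B$ with $\sigma\ge0$, where $\sigma=0$ is the flat case and $\sigma=1$ the stationary case.

The KPZ fixed point and its mean are
$$h(t,x)=\sup_y\{h_0(y)+\mathcal L(y,0;x,t)\},\qquad m(t,x)=\mathbb E\,h(t,x).$$
We write $m_t,m_x$ for partial derivatives. The Baik–Rains variables and their variance are
$$\xi_w=\max_y\{B(y)+\mathcal A(y)-(y-w)^2\},\qquad g(w)=\operatorname{Var}\xi_w .$$
They satisfy $\mathbb E\xi_w=0$ [BR].

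### 1.2 Previous results

The limits of last passage times studied by Ferrari and Occelli [FO] are $\chi(\tau)=h(\tau,w_\tau)$ and $\chi(1)=h(1,w_1)$, with $h_0$ the droplet or $\sigma B$ (see [DV] for convergence to $\mathcal L$). Put
$$\varepsilon=1-\tau,\qquad w_\tau=\tilde w_\tau\varepsilon^{2/3},\qquad w_1=\tilde w_1\varepsilon^{2/3},\qquad w=\tilde w_1-\tilde w_\tau .$$
Confirming a prediction of Ferrari and Spohn [FS], Theorem 2.5 of [FO] states that
$$\operatorname{Var}(\chi(1)-\chi(\tau))=g(w)\,\varepsilon^{2/3}+O(\varepsilon^{1-\eta})\qquad\text{for every }\eta>0. \tag{2}$$
This determines the covariance, through $2\operatorname{Cov}(X,Y)=\operatorname{Var}X+\operatorname{Var}Y-\operatorname{Var}(X-Y)$.

To my knowledge, (2) is still the most precise estimate of this variance. Related work goes in three directions.

- Time-correlation exponents have been proved for prelimiting models [BG, BGZ, CGH, BS]. These results concern the leading order.
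- Convergence of the increment to the Baik–Rains law is treated in [J, DGL]. For the droplet, Johansson [J] obtains the limit pointwise for a derivative of the two-time distribution function, and remarks that further terms could be computed. De Nardis and Le Doussal [DL] computed corrections in a tail regime by the non-rigorous replica method, and related the first correction to a change of slope.
- The profile $h(t,\cdot)$ is locally Brownian [MQR, P1], and its increments on compacts are mutually absolutely continuous with Brownian motion [SV, TS2]. Quantitative comparisons are in [BBS, D, TS1].

### 1.3 New results

**Theorem 1.** Let $h_0$ be admissible. Then $m$ and $g$ are $C^\infty$, and as $\varepsilon\downarrow0$,
$$
\begin{aligned}
\operatorname{Var}\big(h(t+\varepsilon,x+w\varepsilon^{2/3})-h(t,x)\big)
={}&g(w)\,\varepsilon^{2/3}+\tfrac12m_x\,g'(w)\,\varepsilon\\
&+\Big[m_t\big(\tfrac12g''(w)+4w^2\big)-w^2m_x^2\Big]\varepsilon^{4/3}+O(\varepsilon^{5/3}).
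\end{aligned}\tag{3}
$$
More generally, let $X=\varepsilon^{-1/3}\big(h(t+\varepsilon,x+w\varepsilon^{2/3})-h(t,x)\big)$, and let $\varphi$ be measurable with $|\varphi(s)|\le(1+|s|)^p$. Then $\mathbb E\varphi(X)$ extends to a $C^\infty$ function of $(t,x,\varepsilon^{1/3})\in(0,\infty)\times\mathbb R\times[0,1]$. It therefore has an asymptotic expansion to all orders in $\varepsilon^{1/3}$. With $\Phi(\mu)=\mathbb E\varphi(\xi_{w+\mu/2}+\mu w+\mu^2/4)$, the expansion begins
$$\mathbb E\varphi(X)=\Phi(0)+m_x\Phi'(0)\,\varepsilon^{1/3}+2m_t\Phi''(0)\,\varepsilon^{2/3}+O(\varepsilon). \tag{4}$$
The errors are locally uniform in $(t,x,w)$, and uniform in $\varphi$ for fixed $p$.

**Corollary 2 (sharp form of (2)).** In the setting of (2), let $\kappa=\mathbb E\,h(1,0)$. The variance has a complete asymptotic expansion in $\varepsilon^{1/3}$, and
$$\boxed{\ \operatorname{Var}(\chi(1)-\chi(\tau))=g(w)\,\varepsilon^{2/3}+\frac{\kappa}{6}\big(g''(w)+8w^2\big)\,\varepsilon^{4/3}+O(\varepsilon^{5/3}).\ }\tag{5}$$
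We have $g''(w)+8w^2>0$ for all $w$. The constant $\kappa$ is negative for the droplet and for $\sigma<1$, zero for $\sigma=1$, and positive for $\sigma>1$.

So the error in (2) has order exactly $\varepsilon^{4/3}$ in every non-stationary case. For illustration, $g''(0)\approx2.16$ [PS], and the Tracy–Widom means give $\kappa\approx-1.771$ for the droplet and $\kappa\approx-0.760$ for flat data. At $w=0$ the new coefficient is then about $-0.64$ and $-0.27$ respectively. The proofs use no numerical values.

Theorem 1 follows from an expansion of the profile around Brownian motion. For $0<\lambda\le1$ set
$$f_{t,x,\lambda}(y)=\lambda^{-1}\big(h(t,x+\lambda^2y)-h(t,x)\big).$$
For continuous $f$ with $f(0)=0$, define $\|f\|_R=\max_{|y|\le R}|f(y)|$ and $f^R(y)=f((y\wedge R)\vee(-R))$. Let $[f]$ be the least number $\ge1$ such that
$$-[f](1+y^2)\le f(y)\le[f](1+|y|)\qquad\text{for all }y.$$
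Note that $[f^R]\le[f]$. A measurable function $F(u,f)$, defined for $u\in\mathbb R$ and $[f]<\infty$, is *quasi-local* if for every $q\ge0$ there are $C_q,p_q$ with
$$|F(u,f)|+R^q\,|F(u,f)-F(u,f^R)|\le C_q(|u|+[f])^{p_q}\qquad\text{for all }R\ge1. \tag{6}$$

**Theorem 3.** Let $h_0$ be admissible and $F$ quasi-local.

(a) $\mathbb E F(h(t,x),f_{t,x,\lambda})$ extends to a $C^\infty$ function of $(t,x,\lambda)\in(0,\infty)\times\mathbb R\times[0,1]$. On compact sets, its derivatives have bounds that depend on $F$ only through the constants in (6).

(b) If $F$ does not depend on $u$, then $\Phi(\mu)=\mathbb EF(y\mapsto B(y)+\mu y)$ is $C^\infty$, and
$$\mathbb EF(f_{t,x,\lambda})=\Phi(0)+m_x\Phi'(0)\,\lambda+2m_t\Phi''(0)\,\lambda^2+O(\lambda^3). \tag{7}$$

For example, $F(f)=f(1)^2$ gives
$$\mathbb E\big(h(t,x+s)-h(t,x)\big)^2=2s+4m_t\,s^2+O(s^{5/2}),\qquad s\downarrow0 .$$
This is a renormalized form of the equation $\partial_th=\frac14(\partial_xh)^2$, valid in expectation.

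We also sharpen Theorem 2.6 of [FO], which gives the first term below with error $O(\tau^{1-\eta})$. The corresponding expansion of the distribution function, to second order, is in [J].

**Corollary 4.** Take the droplet, with $w_\tau=\hat w\tau^{2/3}$ and $w_1$ fixed. Put
$$\Gamma(\mu)=\operatorname{Cov}\Big(\mathcal A(\hat w),\ \max_y\{\mathcal A(y)-y^2+B(y)+\mu y\}\Big).$$
As $\tau\downarrow0$, the covariance has a complete asymptotic expansion in $\tau^{1/3}$, which begins
$$\operatorname{Cov}(\chi(\tau),\chi(1))=\Gamma(0)\tau^{2/3}+2w_1\Gamma'(0)\,\tau+2\big(\tfrac\kappa3+w_1^2\big)\Gamma''(0)\,\tau^{4/3}+O(\tau^{5/3}).$$

Like the two theorems of [FO] that they improve, these results concern the scaling limit. We do not claim that the series converge.

**Method.** We write $h(t,\cdot)$ as the top path of a signed determinantal process of Brownian paths. This gives its Wiener density, which is holomorphic in $(t,x,\lambda)$. Our bound on the density is too large to integrate. We therefore interpolate between that bound and ordinary tail estimates for real parameters, which costs only polynomial factors.

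## 2. Inputs and a reduction

We use the metric composition law, independent increments, scaling and symmetries of $\mathcal L$, together with two further results.

**Shape bound.** By [DOV, Corollary 10.7], for $t$ in a compact subset of $(0,\infty)$ there is a random $Y\ge1$, with all moments finite, such that
$$|\mathcal L(z,0;y,t)+(y-z)^2/t|\le Y(1+|y|+|z|)\qquad\text{for all }y,z,t.$$
Together with (1), this shows that $h(t,\cdot)$ is continuous and that
$$-H(1+y^2)\le h(t,y)\le H(1+|y|),\qquad H=C(N+Y)^2. \tag{8}$$

**Determinantal formula.** For deterministic $h_0$, the process $h$ is the KPZ fixed point of [MQR], by [NQR, Corollary 4.2]. We use the formula of [MQR] in the form given in [QR, Section 1.1]. Let
$$S_{t,x}(z)=t^{-1/3}e^{\frac{2x^3}{3t^2}-\frac{zx}{t}}\operatorname{Ai}(t^{-4/3}x^2-t^{-1/3}z)=\frac1{2\pi i}\int e^{t\zeta^3/3+x\zeta^2+z\zeta}\,d\zeta .$$
The contour runs from $e^{-i\theta}\infty$ to $e^{i\theta}\infty$, for any $\theta\in(\pi/6,\pi/2)$.

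Under $\mathbb E_z$ let $B$ start at $z$, and let $T_\pm=\inf\{s\ge0:B(s)\le h_0(\pm s)\}$. Put
$$S^0_{t,x}(z,u)=S_{t,x}(z-u),\qquad S^\pm_{t,x}(z,u)=\mathbb E_z\big[S_{t,x-T_\pm}(B(T_\pm)-u);\,T_\pm<\infty\big],$$
$$K_t(x,u;x',v)=\int_{\mathbb R}\Big[S^-_{t,-x}(z,u)S^0_{t,x'}(z,v)+S^0_{t,-x}(z,u)S^+_{t,x'}(z,v)-S^-_{t,-x}(z,u)S^+_{t,x'}(z,v)\Big]dz .$$
Let $Q(x,u;x',v)$ be the transition density of $B$ from $(x,u)$ to $(x',v)$ if $x<x'$, and $0$ otherwise. For $x_1<\dots<x_k$ and $\Lambda=\bigsqcup_i\{x_i\}\times(r_i,\infty)$, the formula, written as a Fredholm series, is
$$\mathbb P\big(h(t,x_i)\le r_i,\ i\le k\big)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\Lambda^l}\det\big[(K_t-Q)(p_a;p_b)\big]_{a,b=1}^l\,dp. \tag{9}$$

**Reduction to a functional of the profile.** Let
$$\mathcal M_w(f)=\max_y\{f(y)+\mathcal A(y)-(y-w)^2\}.$$
By metric composition and scaling, the variable $X$ of Theorem 1 satisfies
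$$X\overset d=\mathcal M_w(f_{t,x,\lambda}),\qquad\lambda=\varepsilon^{1/3}, \tag{10}$$
with $\mathcal A$ independent of $h(t,\cdot)$. Completing the square gives
$$\mathcal M_w(y\mapsto B(y)+\mu y)=\xi_{w+\mu/2}+\mu w+\mu^2/4. \tag{11}$$

**Lemma 5.** Let $|\varphi(s)|\le(1+|s|)^p$, and let $\Theta$ be a square-integrable function of $\mathcal A$. Then $F(f)=\mathbb E[\Theta\,\varphi(\mathcal M_w(f))]$ is quasi-local. The constants are uniform in $\varphi$ and locally uniform in $w$.

*Proof.* Put $P(y)=\mathcal A(y)-(y-w)^2$ and
$$V=2[f]^2+|P(0)|+\sup_y\big(P(y)+y^2/2\big)_+ .$$
By the shape bound, the last two terms have all moments finite. Both $f(y)$ and $f^R(y)$ are at most $2[f]^2+y^2/4$, and both vanish at $0$. Hence $\mathcal M_w(f)$ and $\mathcal M_w(f^R)$ lie in $[-V,V]$, and they are equal unless $V\ge R^2/4$. The Cauchy–Schwarz and Markov inequalities now give (6). ∎

**Conventions.** In Sections 3–6, $h_0$ is deterministic and satisfies (1), unless stated otherwise. We fix $t_0>0$ and $x_0\in\mathbb R$. Positive constants $C,c,p$ may depend on $t_0,x_0$ and on the orders of moments or derivatives, but never on $h_0$ or $N$.

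## 3. Estimates on the kernel

**Lemma 6.** There is $\delta\in(0,t_0/2)$, depending only on $t_0$, and a complex measure $\nu$ on $\{\operatorname{Re}\zeta\ge4\}^2$, such that
$$\int e^{\delta(|\zeta|^3+|\zeta'|^3)}\,d|\nu|\le e^{CN^3}$$
and, for $|t-t_0|<\delta$,
$$K_t(x,u;x',v)=\int e^{(t-t_0)(\zeta^3+\zeta'^3)/3}\;e^{-x\zeta^2-u\zeta}\;e^{x'\zeta'^2-v\zeta'}\;\nu(d\zeta,d\zeta'). \tag{12}$$

*Proof.* For $*\in\{0,+,-\}$ we construct measures $\pi_z^*$ with
$$S^*_{t,x}(z,u)=\int e^{(t-t_0)\zeta^3/3+x\zeta^2-u\zeta}\,\pi_z^*(d\zeta),$$
and we estimate $\|\pi_z^*\|=\int e^{\delta|\zeta|^3}d|\pi_z^*|$.

*The free factor.* Let $L=4+2\sqrt{z_+/t_0}$. Take $\pi^0_z=(2\pi i)^{-1}e^{t_0\zeta^3/3+z\zeta}d\zeta$ on the contour formed by the segment $[4-iL,4+iL]$ and the rays $4+s\pm i(L+s)$, $s\ge0$. For $\zeta=a+ib$,
$$\operatorname{Re}(t_0\zeta^3/3+z\zeta)=a\big(t_0(a^2/3-b^2)+z\big).$$
On the segment this is at most $C+4|z|$. On the rays we have $|b|\ge a$ and $z\le t_0b^2/4$, so it is at most $-cs^3$. Also $|\zeta|^3\le C(1+|z|^{3/2}+s^3)$, with $s=0$ on the segment. For small $\delta$, therefore,
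$$\|\pi_z^0\|\le C\exp\big(5|z|+C\delta|z|^{3/2}\big). \tag{13}$$

*The hitting factors.* Suppose $|\arg\zeta|\le\pi/5$ and $|\zeta|\ge10N$. Put $\theta=-\operatorname{sgn}(z)|\zeta|/4$. Then
$$0\le\operatorname{Re}\zeta-\theta\le2|\zeta|,\qquad \operatorname{Re}(\zeta^2)-\theta^2\ge|\zeta|^2/5\ge2N|\zeta| .$$
At $T=T_\pm<\infty$ we have $B(T)\le N(1+T)$. Hence
$$\operatorname{Re}\big(\zeta B(T)-\zeta^2T\big)\le\theta B(T)-\theta^2T+2N|\zeta|.$$
Optional stopping for the positive martingale $e^{\theta B(s)-\theta^2s}$ gives
$$\mathbb E_z\big[|e^{\zeta B(T)-\zeta^2T}|;\,T<\infty\big]\le e^{2N|\zeta|-|z||\zeta|/4}.$$

Now take
$$\pi_z^\pm=(2\pi i)^{-1}e^{t_0\zeta^3/3}\,\mathbb E_z\big[e^{\zeta B(T_\pm)-\zeta^2T_\pm};\,T_\pm<\infty\big]\,d\zeta$$
on the two rays leaving $a=10N+c_0\sqrt{|z|}$ at angles $\pi/5$ and $-\pi/5$. On them $|\zeta|\ge a$ and $\operatorname{Re}(\zeta^3)\le Ca^3-c|\zeta|^3$. So the density of $|\pi^\pm_z|$ is at most
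$$\exp\big(CN^3+(Cc_0^3-c_0/4)|z|^{3/2}-c|\zeta|^3\big).$$
Fix $c_0$ small. For all small $\delta$ we obtain
$$\|\pi_z^\pm\|\le\exp\big(CN^3-c|z|^{3/2}\big). \tag{14}$$

Finally set
$$\nu=\int\big(\pi_z^-\otimes\pi_z^0+\pi_z^0\otimes\pi_z^+-\pi_z^-\otimes\pi_z^+\big)\,dz.$$
For small $\delta$, (13) and (14) give the stated bound. The same estimates justify each use of Fubini's theorem. ∎

Formula (12) extends $K_t$ holomorphically to $|t-t_0|<\delta$ and to all complex values of its other arguments. It also gives, for $s\ge0$,
$$K_t(x,u;x',v)=\mathbb EK_t(x+s,u+B(s);x',v)=\mathbb EK_t(x,u;x'-s,v+B(s)), \tag{15}$$
$$\partial_xK_t=-\partial_u^2K_t,\qquad \partial_{x'}K_t=\partial_v^2K_t. \tag{16}$$

**Lemma 7.** Let $M\ge1$. Let $t,x,x',u_i,v_i$ be complex with $|t-t_0|<\delta$ and $|x|,|x'|\le M$, and let $z_i\ge0$. Then
$$\Big|\det\big[K_t(x,u_i+z_i;x',v_j+z_j)\big]_{i,j=1}^n\Big|\le e^{Cn(N+M)^3-cn^{3/2}}\prod_{i=1}^ne^{-z_i+C|u_i|^{3/2}+C|v_i|^{3/2}}.$$

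*Proof.* Tile $\{\operatorname{Re}\zeta\ge4\}$ by unit squares $\square$ with centres $\zeta_\square$. On each square expand
$$e^{-x\zeta^2-(u_i+z_i)\zeta}=\sum_{k\ge0}\alpha_{\square,k}(i)\,(\zeta-\zeta_\square)^k.$$
Cauchy's estimate on the disc of radius $2$ and Young's inequality give
$$|\alpha_{\square,k}(i)|\le2^{-k}\exp\big(CM^3+C|u_i|^{3/2}-z_i+\tfrac\delta4|\zeta_\square|^3\big).$$
By (12), the $(i,j)$ entry equals $\sum_{\square,k}\alpha_{\square,k}(i)\,\alpha'_{\square,k}(j)$. Here $\alpha'_{\square,k}(j)$ is the $\nu$-integral over $\{\zeta\in\square\}$ of $(\zeta-\zeta_\square)^k$ times the remaining factors in (12). Since $|\zeta-\zeta_\square|\le1$ on $\square$, Lemma 6 gives
$$|\alpha'_{\square,k}(j)|\le\exp\big(C(N+M)^3+C|v_j|^{3/2}-\tfrac\delta2|\zeta_\square|^3\big).$$

List the numbers $2^{-k}e^{-\delta|\zeta_\square|^3/4}$ as $\omega_1\ge\omega_2\ge\cdots$. At most $C(1+s)^2$ of them are at least $e^{-s}$, so $\omega_l\le Ce^{-2c\sqrt l}$. If $l_1<\dots<l_n$ then $l_i\ge i$, and hence
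$$\sum_{l_1<\dots<l_n}\prod_i\omega_{l_i}\le C^n\,e^{-c\sum_{i\le n}\sqrt i}\,\Big(\sum_le^{-c\sqrt l}\Big)^n\le C_1^ne^{-c_1n^{3/2}}.$$
Apply the Cauchy–Binet formula, and bound each of the two determinants in it by the sum of its $n!$ terms. The factor $(n!)^2$ is absorbed by changing the constants. ∎

## 4. The Wiener density of the KPZ fixed point

Define a real box $J$ and a complex polydisc $U$ by
$$J=\{|t-t_0|\le\delta/4,\ |x-x_0|\le1,\ 0\le\lambda\le1\},\qquad U=\{|t-t_0|<\delta,\ |x-x_0|<4,\ |\lambda|<4\}.$$
Let $R\ge1$, $u\in\mathbb R$, and $\beta\in C[-R,R]$ with $\beta(0)=0$. Put $\beta_0=\beta$ and $u_0=u$. For $i\ge1$, let the $\beta_i$ be independent copies of $B$, and set
$$d_i=\max_{[-R,R]}(\beta_i-\beta)\ge0,\qquad u_i=u-\lambda d_i+z_i .$$
Define
$$\rho^R_{t,x,\lambda}(u,\beta)=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\mathbb E\int_{\mathbb R_+^n}\det\Big[K_t\big(x+\lambda^2R,\,u_i+\lambda\beta_i(R);\ x-\lambda^2R,\,u_j+\lambda\beta_j(-R)\big)\Big]_{i,j=0}^ndz. \tag{17}$$

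**Proposition 8.** The function (17) is holomorphic on $U$, and there
$$|\rho^R_{t,x,\lambda}(u,\beta)|\le\exp\big(C(N+R+|u|+|\lambda|\,\|\beta\|_R)^9\big). \tag{18}$$
For $(t,x,\lambda)\in J$ with $\lambda>0$, it is the density of $\big(h(t,x),f_{t,x,\lambda}|_{[-R,R]}\big)$ with respect to the product of Lebesgue measure and the law of $B|_{[-R,R]}$.

*Proof.* **Step 1: convergence.** Let $V=N+R+|u|+|\lambda|\|\beta\|_R$. For $i\ge1$, after subtracting $z_i$, the height arguments in row and column $i$ have modulus at most $V+8\|\beta_i\|_R$. For $i=0$ they have modulus at most $V$. By Brownian scaling and Young's inequality,
$$\mathbb Ee^{C\|B\|_R^{3/2}}\le e^{C'R^3}.$$
Lemma 7 therefore bounds the $n$th term, with absolute values inside the integrals, by
$$\exp\big(C(n+1)V^3-c(n+1)^{3/2}\big).$$
Summing over $n$ gives (18). The same majorants give holomorphy.

Now take real parameters with $\lambda>0$. Let $y_\pm=x\pm\lambda^2R$ and $I=[y_-,y_+]$. Let $W$ be the measure on $C(I)$ under which $\gamma(y_-)$ is Lebesgue distributed and the increments of $\gamma$ are those of $B$. In the coordinates $\gamma(x+\lambda^2y)=u+\lambda\beta(y)$, this is the reference measure of the proposition.

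Put
$$k_n(\gamma_1,\dots,\gamma_n)=\det\big[K_t(y_+,\gamma_i(y_+);y_-,\gamma_j(y_-))\big]_{i,j=1}^n,\qquad k_0=1.$$
Fix $a>0$ and let $E=\{\gamma:\max\gamma>-a\}$. Parametrize $E$ by $u=-a-\lambda\max\beta+z$ with $z>0$. The estimate above then gives
$$\sum_n\frac{A^n}{n!}\int_{E^n}|k_n|\,dW^{\otimes n}<\infty\qquad\text{for every }A>0. \tag{19}$$
This justifies all rearrangements below.

**Step 2: a formula on path space.** Let $x_1<\dots<x_k$ be interior points of $I$, let $r_i\ge-a$, and let $E'=\{\gamma:\gamma(x_i)>r_i\text{ for some }i\}\subset E$. We claim that
$$\mathbb P\big(h(t,\cdot)|_I\notin E'\big)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(E')^n}k_n\,dW^{\otimes n}. \tag{20}$$
This is a version of the path-integral formula of [BCR, MQR]. Here is a direct proof.

Expand the $l\times l$ determinant in (9) over permutations, choosing $K_t$ or $-Q$ in each factor. Every $Q$-factor strictly increases the spatial coordinate. So the $Q$-factors split the $l$ points into some number $n$ of increasing chains, singletons included, and there are $l-n$ such factors.

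Contracting the chains preserves the number of cycles of the permutation, so it changes the sign by $(-1)^{l-n}$. This cancels the signs of the factors $-Q$. The determinant is therefore the sum, over partitions into increasing chains, of the product of the $Q$-factors times
$$\det\big[K_t(\text{last point of chain }i;\ \text{first point of chain }j)\big]_{i,j=1}^n .$$

By (15) and multilinearity, we can extend each chain by Brownian transitions back to $y_-$ and forward to $y_+$. Thus (9) equals
$$\sum_n\frac1{n!}\int k_n\prod_{j=1}^n\Big(\sum_{\emptyset\ne S\subset\{1,\dots,k\}}(-1)^{|S|}\prod_{i\in S}\mathbf 1\{\gamma_j(x_i)>r_i\}\Big)dW^{\otimes n}.$$
By inclusion–exclusion, each bracket is $-\mathbf 1_{E'}(\gamma_j)$. This proves (20).

**Step 3: a signed process of paths.** Define
$$j_n(\gamma_1,\dots,\gamma_n)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{E^l}k_{n+l}(\gamma_1,\dots,\gamma_{n+l})\prod_{i>n}W(d\gamma_i).$$
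By (19), the measures $j_n\,dW^{\otimes n}/n!$ form a finite signed measure on $\bigsqcup_{n\ge0}E^n$. By the binomial theorem, its total mass is $1$, and the mass of $\{\text{no path lies in }E'\}$ is the right side of (20).

By the $\pi$–$\lambda$ theorem, its image under $(-a)\vee\gamma_1\vee\dots\vee\gamma_n$ is the law of $(-a)\vee h(t,\cdot)$ on $I$. Let $G$ be bounded and measurable, with $G(\gamma)=0$ unless $\min\gamma>-a$. Then
$$\mathbb EG(h(t,\cdot)|_I)=\sum_{n\ge1}\frac1{n!}\int_{E^n}G(\gamma_1\vee\dots\vee\gamma_n)\,j_n\,dW^{\otimes n}. \tag{21}$$

**Step 4: cancellation.** We use the path-switching argument of Karlin and McGregor [KM]. Consider configurations in (21) for which, at some point of $I$, two or more paths attain the pointwise maximum. At the first such point, take the two of these paths with the smallest labels and exchange their continuations.

This map is an involution. It preserves $W^{\otimes n}$ by the strong Markov property, and it preserves the pointwise maximum. Where $G\ne0$ it also preserves $E^n$, because the exchange takes place above $-a$. It exchanges two right endpoints, so it changes the sign of $j_n$. These configurations therefore contribute zero.

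In every remaining configuration, one path lies strictly above all the others throughout $I$. Call it $\gamma_0$. Inserting the definition of $j_n$, we find that (21) equals
$$\int W(d\gamma_0)\,G(\gamma_0)\sum_{n\ge0}\frac1{n!}\int_{E^n}k_{n+1}(\gamma_0,\dots,\gamma_n)\prod_{i=1}^n\big(\mathbf 1\{\gamma_i<\gamma_0\text{ on }I\}-1\big)W(d\gamma_i).$$
In coordinates, the $i$th factor is $-\mathbf 1\{u_i\ge u-\lambda d_i\}$. When it is nonzero and $G(\gamma_0)\neq0$, the condition $\gamma_i\in E$ holds automatically. So the inner sum is (17). Since $a$ is arbitrary, the proposition follows. ∎

## 5. Smoothness: proof of Theorem 3(a)

**Lemma 9.** For every $q\ge1$ there are $C,p$ such that, for all $(t,x,\lambda)\in J$ with $\lambda>0$,
$$\mathbb E\big(|h(t,x)|+[f_{t,x,\lambda}]\big)^q\le CN^p .$$

*Proof.* The term $|h(t,x)|$ is controlled by (8). Write $f_\lambda=f_{t,x,\lambda}$, and let $s\ge N^9$.

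If $|h(t,\cdot)|\le s^{1/9}$ on $[x-1,x+1]$, then $|h(t,x)|\le s^{1/9}$ and $\lambda\|f_\lambda\|_1\le2s^{1/9}$. On that set, the density with $R=1$ is at most $e^{Cs}$ by (18). Hence
$$\mathbb P(\|f_\lambda\|_1>s)\le\mathbb P(CH>s^{1/9})+2s^{1/9}e^{Cs}\,\mathbb P(\|B\|_1>s).$$
The last term is at most $Ce^{-cs^2}$. So $\mathbb E\|f_\lambda\|_1^q\le CN^p$, uniformly in $\lambda\in(0,1]$.

For $1\le R\le\lambda^{-2}$ we have $\|f_\lambda\|_R=\sqrt R\,\|f_{\lambda\sqrt R}\|_1$. Therefore
$$\sup_{|y|\le\lambda^{-2}}\frac{|f_\lambda(y)|}{1+|y|}\le2\sum_RR^{-1/2}\|f_{\lambda\sqrt R}\|_1 ,$$
where $R$ runs over $\lambda^{-2}$ and the numbers $1,2,4,\dots$ below it. By Minkowski's inequality, the right side has $q$th moment at most $CN^p$.

For $|y|\ge\lambda^{-2}$, (8) gives $-CH\lambda^3y^2\le f_\lambda(y)\le CH\lambda|y|$. ∎

Let $1\le R\le M$. Let $G(u,\beta)$ be bounded and measurable on $\mathbb R\times C[-R,R]$, and zero unless $|u|\le M$ and $\|\beta\|_R\le M$. Put
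$$\Psi_G(t,x,\lambda)=\int\mathbb E\big[G(u,B)\,\rho^R_{t,x,\lambda}(u,B)\big]\,du .$$
This function is holomorphic on $U$. At points of $J$ with $\lambda>0$ it equals $\mathbb EG(h(t,x),f_{t,x,\lambda})$.

**Lemma 10 (interpolation).** For every multi-index $\alpha$,
$$\sup_J|\partial^\alpha\Psi_G|\le C(N+M)^{18|\alpha|}\Big(\sup_J|\Psi_G|+e^{-M}\|G\|_\infty\Big).$$

*Proof.* We may assume $\|G\|_\infty=1$. By (18), $|\Psi_G|\le e^L$ on $U$, where $L=C(N+M)^9$.

Let $P$ be the Taylor polynomial of $\Psi_G$ at $(t_0,x_0,0)$ of total degree $n$. On the concentric polydisc with half the radii, $|\Psi_G-P|\le2^{-n}e^L$. Choose $n\le C(N+M)^9$ so that this is at most $e^{-M}$. Cauchy's estimates then give $|\partial^\alpha(\Psi_G-P)|\le Ce^{-M}$ on $J$.

Markov's inequality for polynomials, applied in each variable, gives
$$\sup_J|\partial^\alpha P|\le Cn^{2|\alpha|}\sup_J|P|\le Cn^{2|\alpha|}\Big(\sup_J|\Psi_G|+e^{-M}\Big).\qquad∎$$

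*Proof of Theorem 3(a).* Set $F_0=0$ and, for integers $R\ge1$,
$$F_R(u,f)=F(u,f^R)\,\mathbf 1\{|u|\le R,\ \|f\|_R\le R^3\}.$$
Since $\|f\|_R\le2[f]R^2$, the indicator can vanish only if $R\le2(|u|+[f])$. Where it does not vanish, $[f^R]\le R^3$. So (6) gives, for every $q$,
$$|F-F_R|\le C(|u|+[f])^pR^{-q},\qquad\|F_R\|_\infty\le CR^p. \tag{22}$$
The constants now also depend on those in (6).

Let $G_R=F_R-F_{R-1}$. By (22) and Lemma 9, for every $q$,
$$\sup_J|\Psi_{G_R}|\le CN^pR^{-q}.$$
This includes $\lambda=0$, by continuity. Lemma 10 with $M=R^3$ gives a bound of the same form for every derivative of $\Psi_{G_R}$.

Hence $\Psi_{F_R}=\sum_{r\le R}\Psi_{G_r}$ converges in $C^k(J)$ for every $k$, and the limit has $C^k$ norm at most $CN^p$. For $\lambda>0$ the limit is $\mathbb EF(h(t,x),f_{t,x,\lambda})$, by (22) and Lemma 9.

For random $h_0$, condition on $h_0$. Since $N$ has all moments, we may differentiate under the remaining expectation. As $(t_0,x_0)$ is arbitrary, (a) follows. ∎

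Taking $F(u,f)=u$ shows that $m$ is smooth, and that its derivatives commute with averaging over $h_0$.

## 6. The coefficients: proof of Theorem 3(b)

By the last remark, it suffices to treat deterministic $h_0$. We work at $(t,x)=(t_0,x_0)$.

**Step 1: the shifts $d_i$ do not matter below order $\lambda^3$.** Fix $n$ and the paths $\beta_0,\dots,\beta_n$ in (17), and let $\lambda\downarrow0$. Replacing every $d_i$ by $0$ removes the region where $u-\lambda d_i<u_i\le u$ for some $i\ge1$.

In that region, the height argument of row $i$ is within $O(\lambda)$ of that of row $0$. The same holds for columns $i$ and $0$. The determinant is entire in these two arguments and vanishes when either difference is zero. By Lemma 7 and Cauchy's estimates, it is $O(\lambda^2)\prod_{j\ge1}e^{-u_j}$.

The range of $u_i$ has length $O(\lambda)$, so the removed region contributes $O(\lambda^3)$.

The original series and the modified series have the same holomorphic majorants. Their Taylor coefficients can therefore be computed under the sum and the expectation, and they agree through order $\lambda^2$.

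**Step 2: expansion of the density.** When all $d_i=0$, row $i\ge1$ involves $\beta_i$ only through $\beta_i(R)$, and column $i$ involves it only through $\beta_i(-R)$. These $2n$ variables are independent. By multilinearity and (15), the modified series equals
$$D_u\big(x+\lambda^2R,\,u+\lambda b_+;\ x-\lambda^2R,\,u+\lambda b_-\big),\qquad b_\pm=\beta(\pm R),$$
where
$$D_u(y,v;y',v')=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(u,\infty)^n}\det\big[K_t(p_i;p'_j)\big]_{i,j=0}^n\,du_1\cdots du_n .$$
Here $p_0=(y,v)$, $p_0'=(y',v')$, and $p_i=p_i'=(x,u_i)$ for $i\ge1$.

Let $D_{jk}(u)=\partial_v^j\partial_{v'}^kD_u(x,v;x,v')|_{v=v'=u}$. These functions are real and do not depend on $R$. By (16), $\partial_yD_u=-\partial_v^2D_u$ and $\partial_{y'}D_u=\partial_{v'}^2D_u$. Taylor's formula gives
$$
\begin{aligned}
\rho^R_{t,x,\lambda}(u,\beta)={}&D_{00}+\lambda\,(b_+D_{10}+b_-D_{01})\\
&+\frac{\lambda^2}2\Big((b_+^2-2R)D_{20}+2b_+b_-D_{11}+(b_-^2-2R)D_{02}\Big)+O(\lambda^3).
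\end{aligned}\tag{23}
$$

**Step 3: integration over the height.** We first show that, for $j+k\le2$ and every $q$,
$$\int_{M-1\le|u|<M}|D_{jk}(u)|\,du\le CN^pM^{-q},\qquad M=1,2,\dots \tag{24}$$

Take $R=1$. The six polynomials in $b_\pm$ that appear in (23) are linearly independent in $L^2$ of Wiener measure restricted to $\{\|\beta\|_1\le1\}$. Choose a bounded $\vartheta(\beta)$ supported on this set, with inner product $1$ against the polynomial multiplying $D_{jk}$ and $0$ against the other five. Let
$$G(u,\beta)=\vartheta(\beta)\,\operatorname{sgn}(D_{jk}(u))\,\mathbf 1\{M-1\le|u|<M\}.$$
The integral in (24) is then a Taylor coefficient of $\Psi_G$ at $\lambda=0$. By (8), $\sup_J|\Psi_G|\le CN^pM^{-q}$ for every $q$. Lemma 10 gives (24).

Next we differentiate $D_{j0}(u)$ in $u$. Termwise differentiation is justified by Lemma 7. Differentiating a lower limit of integration sets some $u_i$ equal to $u$. When $(y',v')=(x,u)$, columns $0$ and $i$ then coincide for every $v$, so these terms vanish. The same argument with rows applies to $D_{0k}$. Thus
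$$D_{00}'=D_{10}+D_{01},\qquad D_{10}'=D_{20}+D_{11},\qquad D_{01}'=D_{11}+D_{02}.$$
All these functions are integrable by (24), so each right side has integral zero. We may therefore define
$$a=\int D_{10}=-\int D_{01},\qquad b=\int D_{20}=-\int D_{11}=\int D_{02}.$$
Write $\Delta=\beta(R)-\beta(-R)$. The integrals over $u$ of the three coefficients in (23) are
$$\int D_{00},\qquad a\Delta,\qquad \tfrac b2(\Delta^2-4R). \tag{25}$$

**Step 4: comparison with a drift.** By the Cameron–Martin formula, adding a drift $\mu$ to $B$ on $[-R,R]$ has density $\exp(\mu\Delta/2-\mu^2R/2)$. Its first two derivatives at $\mu=0$ are $\Delta/2$ and $(\Delta^2-4R)/4$.

Let $F$ be quasi-local and independent of $u$. Put
$$\hat F_R(f)=F(f^R)\mathbf 1\{\|f\|_R\le R^3\},\qquad \Phi_R(\mu)=\mathbb E\hat F_R(B+\mu\,\cdot).$$
By Cameron–Martin and Cauchy–Schwarz,
$$|\partial_\mu^k(\Phi_R-\Phi_{R-1})|\le C_kR^{k/2}\,\big\|(\hat F_R-\hat F_{R-1})(B+\mu\,\cdot)\big\|_{L^2}.$$
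As in (22), the right side decays faster than any power of $R$, locally uniformly in $\mu$. So $\Phi$ is smooth, and $\Phi_R\to\Phi$ together with all derivatives.

The first three Taylor coefficients of $\Psi_{F_R}$ at $\lambda=0$ are obtained by integrating those of (23) against $F_R$. By (24), removing the restriction $|u|\le R$ changes them by $o(1)$ as $R\to\infty$. By (25), they therefore equal
$$\Phi_R(0)\int D_{00},\qquad2a\,\Phi_R'(0),\qquad2b\,\Phi_R''(0),$$
up to $o(1)$. Let $R\to\infty$ and use the $C^k$ convergence from Section 5. The case $F=1$ shows that $\int D_{00}=1$. We conclude that
$$\mathbb EF(f_{t,x,\lambda})=\Phi(0)+2a\,\Phi'(0)\,\lambda+2b\,\Phi''(0)\,\lambda^2+O(\lambda^3), \tag{26}$$
where $a$ and $b$ do not depend on $F$.

**Step 5: identification of $a$ and $b$.** Apply (26) to $F(f)=\mathbb E\mathcal M_1(f)$, which is quasi-local by Lemma 5. By (11), $\Phi(\mu)=\mu+\mu^2/4$. So the right side of (26) is $2a\lambda+b\lambda^2+O(\lambda^3)$.

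By (10) and the smoothness of $m$, the left side is
$$\lambda^{-1}\big(m(t+\lambda^3,x+\lambda^2)-m(t,x)\big)=m_x\lambda+m_t\lambda^2+O(\lambda^3).$$
Hence $2a=m_x$ and $b=m_t$. This proves (7). ∎

## 7. The two-time results

### Proof of Theorem 1

Apply Theorem 3 to $F(f)=\mathbb E\varphi(\mathcal M_w(f))$. Together with Lemma 5, (10) and (11), this gives the smoothness, the uniformity and (4).

For $\varphi(s)=s^2$ we have $\Phi(\mu)=g(w+\mu/2)+(\mu w+\mu^2/4)^2$. In particular, $g$ is smooth. With $\lambda=\varepsilon^{1/3}$, formula (4) for $\varphi(s)=s$ and $\varphi(s)=s^2$ gives
$$\mathbb EX=wm_x\lambda+m_t\lambda^2+O(\lambda^3),$$
$$\mathbb EX^2=g(w)+\tfrac12m_xg'(w)\lambda+m_t\big(\tfrac12g''(w)+4w^2\big)\lambda^2+O(\lambda^3).$$
Subtracting $(\mathbb EX)^2$ and multiplying by $\varepsilon^{2/3}$ gives (3). ∎

### Proof of Corollary 2

By scaling and stationarity, $m(t,x)=\kappa t^{1/3}$ for $h_0=\sigma B$, and $m(t,x)=\kappa t^{1/3}-x^2/t$ for the droplet.

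Apply Theorem 1 at $t=1-\varepsilon$ and $x=\tilde w_\tau\varepsilon^{2/3}$. Both are smooth functions of $\varepsilon^{1/3}$, so there is a complete expansion. At this point $m_x=O(\varepsilon^{2/3})$ and $m_t=\kappa/3+O(\varepsilon)$. Hence (3) becomes (5).

*The sign of $\kappa$.* The function
$$\kappa_\sigma=\mathbb E\max_y\{\sigma B(y)+\mathcal A(y)-y^2\}$$
is convex in $\sigma$, and $\kappa_1=\mathbb E\xi_0=0$. Let $y_*$ be the leftmost maximizer of $\mathcal A(y)-y^2$. Then
$$\xi_0\ge B(y_*)+\max_y\{\mathcal A(y)-y^2\}.$$
The inequality is strict with positive probability, for instance when $B(y_*+1)-B(y_*)$ is large. Since $\mathbb EB(y_*)=0$, we get $\kappa_0<0$.

Convexity now gives $\kappa_\sigma<0$ for $0\le\sigma<1$ and $\kappa_\sigma>0$ for $\sigma>1$. For the droplet, $\kappa=\mathbb E\mathcal A(0)\le\kappa_0<0$.

*Positivity of $g''(w)+8w^2$.* It suffices to show that $g''\ge0$ and $g''(0)>0$. We use the known relation between $g$ and the maximizer (see [BCS, P2]) and include its derivation.

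The function $w\mapsto\xi_w+w^2$ is convex, and twice any maximizer in the definition of $\xi_w$ is a subgradient. So the rightmost maximizer $Z_w$ is nondecreasing in $w$, and it is the only maximizer for all but countably many $w$. By stationarity, the law of the set of maximizers, shifted by $-w$, does not depend on $w$. Hence $Z=Z_0$ is almost surely the unique maximizer, and $Z_w-w\overset d=Z$. By reflection, $Z$ is symmetric and $g$ is even.

Translation gives $\xi_{-y}\overset d=\xi_0-B(y)$. For $y>0$, Gaussian integration by parts gives
$$\operatorname{Cov}(\xi_0,B(y))=2\,\mathbb E\min(Z_+,y).$$
Therefore
$$g(y)=g(0)+2y-4\int_0^y\mathbb P(Z>s)\,ds=g(0)+2\int_0^y\mathbb P(|Z|\le s)\,ds. \tag{27}$$
In particular, $g''\ge0$.

The event $\Omega=\{Z_0,Z_3\in[1,2]\}$ has positive probability. Indeed, adding to $B$ a tall tent function supported on $[1,2]$ makes $\Omega$ likely, and this replaces the law of $B$ by an equivalent one.

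On $\Omega$, the function $w\mapsto Z_w-w$ goes from a value $\ge1$ at $w=0$ to a value $\le-1$ at $w=3$. It decreases at rate at most $1$, because $Z_w$ is nondecreasing. So for $0<s<1$, it lies in $[-s,s]$ on a subset of $[0,3]$ of measure at least $2s$. Taking expectations,
$$3\,\mathbb P(|Z|\le s)\ge2s\,\mathbb P(\Omega).$$
By (27), $g''(0)\ge\frac43\mathbb P(\Omega)>0$. ∎

### Proof of Corollary 4

Put $\lambda=\tau^{1/3}$ and define $\mathcal A$ by $\mathcal L(0,0;\lambda^2y,\tau)=\lambda(\mathcal A(y)-y^2)$.

The process $z\mapsto\mathcal L(z,\tau;w_1,1)$ is independent of $\mathcal A$. It has the law of $\tilde h(1-\tau,\cdot)$, where $\tilde h$ starts from a droplet at $w_1$. Let $\tilde f$ denote the rescaled profile of $\tilde h$. Metric composition gives, jointly in law,
$$\chi(\tau)=\lambda(\mathcal A(\hat w)-\hat w^2),\qquad\chi(1)=\tilde h(1-\tau,0)+\lambda\,\mathcal M_0(\tilde f_{1-\tau,0,\lambda}).$$
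Hence
$$\operatorname{Cov}(\chi(\tau),\chi(1))=\lambda^2\,\mathbb EF(\tilde f_{1-\lambda^3,0,\lambda}),\qquad F(f)=\operatorname{Cov}\big(\mathcal A(\hat w),\mathcal M_0(f)\big).$$
This $F$ is quasi-local by Lemma 5, and its drift function $\Phi$ is $\Gamma$.

The mean of $\tilde h$ is $\tilde m(t,z)=\kappa t^{1/3}-(z-w_1)^2/t$. At $(1-\lambda^3,0)$ we have
$$\tilde m_x=2w_1+O(\lambda^3),\qquad \tilde m_t=\kappa/3+w_1^2+O(\lambda^3).$$
Theorem 3 now gives the result. ∎

## References

- [BBS] M. Balázs, O. Busani, T. Seppäläinen, *Local stationarity of exponential last passage percolation*, arXiv:2001.03961.
- [BCR] A. Borodin, I. Corwin, D. Remenik, *Multiplicative functionals on ensembles of non-intersecting paths*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015).
- [BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006).
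- [BG] R. Basu, S. Ganguly, *Time correlation exponents in last passage percolation*, arXiv:1807.09260.
- [BGZ] R. Basu, S. Ganguly, L. Zhang, *Temporal correlation in last passage percolation with flat initial condition via Brownian comparison*, Comm. Math. Phys. 383 (2021).
- [BR] J. Baik, E. Rains, *Limiting distributions for a polynuclear growth model with external sources*, J. Stat. Phys. 100 (2000).
- [BS] R. Basu, X. Shen, *Time correlations in KPZ models with diffusive initial conditions*, arXiv:2308.03473.
- [CGH] I. Corwin, P. Ghosal, A. Hammond, *KPZ equation correlations in time*, arXiv:1907.09317.
- [D] D. Dauvergne, *Wiener densities for the Airy line ensemble*, Proc. London Math. Soc. 129 (2024).
- [DGL] S. Das, P. Ghosal, Y. Lin, *Long and short time laws of iterated logarithms for the KPZ fixed point*, arXiv:2207.04162.
- [DL] J. De Nardis, P. Le Doussal, *Tail of the two-time height distribution for KPZ growth in one dimension*, arXiv:1612.08695.
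- [DOV] D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022).
- [DV] D. Dauvergne, B. Virág, *The scaling limit of the longest increasing subsequence*, arXiv:2104.08210.
- [FO] P. L. Ferrari, A. Occelli, *Time-time covariance for last passage percolation with generic initial profile*, arXiv:1807.02982.
- [FS] P. L. Ferrari, H. Spohn, *On time correlations for KPZ growth in one dimension*, arXiv:1602.00486.
- [J] K. Johansson, *Long and short time asymptotics of the two-time distribution in local random growth*, arXiv:1904.08195.
- [KM] S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).
- [MQR] K. Matetski, J. Quastel, D. Remenik, *The KPZ fixed point*, Acta Math. 227 (2021).
- [NQR] M. Nica, J. Quastel, D. Remenik, *One-sided reflected Brownian motions and the KPZ fixed point*, Forum Math. Sigma 8 (2020).
- [P1] L. Pimentel, *Brownian aspects of the KPZ fixed point*, arXiv:1912.11712.
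- [P2] L. Pimentel, *Integration by parts and the KPZ two-point function*, Ann. Probab. 50 (2022).
- [PS] M. Prähofer, H. Spohn, *Exact scaling functions for one-dimensional stationary KPZ growth*, J. Stat. Phys. 115 (2004).
- [QR] J. Quastel, D. Remenik, *KP governs random growth off a one dimensional substrate*, arXiv:1908.10353.
- [SV] S. Sarkar, B. Virág, *Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition*, arXiv:2002.08496.
- [TS1] P. Tassopoulos, S. Sarkar, *Quantitative Brownian regularity of the KPZ fixed point with arbitrary initial data*, arXiv:2509.19415.
- [TS2] P. Tassopoulos, S. Sarkar, *The KPZ fixed point and Brownian motion share the same null sets*, arXiv:2604.03358.
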